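\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ka}{\kappa}
\newcommand{\s}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dS}{\mathbb{S}}
\newcommand{\dH}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bx}{\bar{x}}
\newcommand{\conv}{\operatorname{Conv}}

\numberwithin{equation}{section}

\begin{document}
\setlength{\baselineskip}{1.2\baselineskip}

\title[Entire constant $\sigma_k$ curvature hypersurfaces]
{A short construction of entire constant $\sigma_k$ curvature hypersurfaces with prescribed boundary data at infinity}
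\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Wang and Xiao on the existence of entire, strictly convex, spacelike hypersurfaces of constant $\s_k$ curvature in Minkowski space with a prescribed set $\F\subset\dS^{n-1}$ of lightlike directions and a prescribed perturbation $q$ on $\F$. The hypersurface is a decreasing limit of entire solutions whose data are smooth on the whole sphere, and one explicit barrier shows that the limit is spacelike. The approximating solutions and their curvature estimate are derived from standard elliptic theory. The proof only needs $q\in C^{1,1}$, and $q$ does not have to vanish on $\p\F$.
\end{abstract}

\maketitle

\section{Introduction}
We work in Minkowski space $\R^{n,1}$, $n\geq 2$, whose scalar product is
\[\langle X,Y\rangle=X_1Y_1+\cdots+X_nY_n-X_{n+1}Y_{n+1}.\]
An entire spacelike hypersurface is a graph $\M_u=\{(x,u(x))\mid x\in\R^n\}$ with $|Du|<1$. Writing $\ka[\M_u]$ for its principal curvatures and $\s_k$ for the elementary symmetric polynomial of degree $k$, we consider the equation
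\be\label{eq}
\s_k(\ka[\M_u])=\binom{n}{k}.
\ee
The data at infinity are a closed set $\F\subset\dS^{n-1}$ and a function $q$ on $\F$, and the requirement is
\be\label{asy}
u(r\theta)-r\to q(\theta)\quad\text{as $r\to\infty$, uniformly for $\theta\in\F$.}
\ee

For $k=1$ this problem was solved by Treibergs \cite{Tre} when $\F=\dS^{n-1}$ and $q\in C^2$, and by Choi-Treibergs \cite{CT} for closed $\F$ and continuous $q$. For $k=n$, Li \cite{Li} treated the whole sphere, Guan-Jian-Schoen \cite{GJS} the hemisphere, and Bayard-Schn\"urer \cite{BS} sets with $C^{1,1}$ boundary and $q\equiv0$. For $1<k<n$, Wang-Xiao \cite{WX} constructed strictly convex solutions when $\F=\dS^{n-1}$ and $q\in C^2$ (see Ren-Wang-Xiao \cite{RWX} for $k=n-1$), and also when $\p\F\in C^{1,1}$ and $q\equiv 0$. In \cite{WX2} they allowed a proper subset $\F$ and a nonzero $q$ at the same time. Semicontinuous data have been handled by Bonsante-Seppi-Smillie \cite{BSS} for $n=k=2$, and by Bayard-Seppi \cite{BaS} for $k=2$, where the solutions are not claimed to be convex.

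\subsection{Main results}
Our purpose is to give a simpler proof of the main theorem of \cite{WX2}.

\begin{theo}[Wang-Xiao]\label{thm1}
Let $1<k\leq n$. Let $\F\subset\dS^{n-1}$ be the closure of a nonempty open set, with $\p\F\in C^{1,1}$, and let $q\in C^{2,1}(\dS^{n-1})$ vanish outside $\F$. Then there is $u\in C^\infty(\R^n)$ with $|Du|<1$ and $D^2u>0$ that satisfies \eqref{eq} and \eqref{asy}. Its Gauss map image $Du(\R^n)$ is the interior of the convex hull $\conv(\F)$.
\end{theo}

Since $D^2u>0$, the Gauss map image is open, so this is the precise form of the assertion in \cite{WX2} that the image is the convex hull of $\F$. We prove a more general statement. A \emph{ball} of $\dS^{n-1}$ will mean a closed geodesic ball with radius in $(0,\pi)$.

\begin{theo}\label{thm2}
Let $1<k\leq n$, let $\F\subset\dS^{n-1}$ be closed and nonempty, and let $q\in C^0(\F)$. Assume that for each $\theta_0\in\F$ there are a ball $\B$ and an affine function $\ell$ on $\R^n$ such that
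\be\label{hyp}
\theta_0\in\B\subset\F,\qquad \ell\leq q\ \text{ on }\B,\qquad \ell(\theta_0)=q(\theta_0).
\ee
Then the conclusions of Theorem \ref{thm1} hold.
\end{theo}

Theorem \ref{thm1} is a special case. A set with $C^{1,1}$ boundary satisfies the interior ball condition. If $q\in C^{1,1}(\dS^{n-1})$, then for a large constant $M$ and all $\theta\in\dS^{n-1}$,
\[q(\theta)\geq q(\theta_0)+\nabla q(\theta_0)\cdot(\theta-\theta_0)-M(1-\theta\cdot\theta_0),\]
because $2(1-\theta\cdot\theta_0)=|\theta-\theta_0|^2$. The right hand side is affine in $\theta$.

\subsection{Comparison with earlier proofs}
\subsubsection{The proof in \cite{WX2}}
There the Legendre transform of $u$ is approximated by solutions of Dirichlet problems on domains exhausting $\conv(\F)$. This calls for semitroughs of constant $\s_k$ curvature, which come from an ODE, and for three global functions with matching asymptotics: a subsolution, a supersolution, and a spacelike cutoff function for the gradient estimate. The Legendre transform of the subsolution is then shown to be $C^1$ and is regularized by inf-convolution. The solvability of the Dirichlet problems and the local estimates are taken from \cite{WX}.

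\subsubsection{What is different here}
We keep the whole unit ball as the domain and approximate the data instead. The function equal to $-q$ on $\F$ and to $+\infty$ elsewhere is an increasing limit of smooth functions on $\dS^{n-1}$. The corresponding entire solutions decrease, and their limit has the right asymptotics by monotonicity. By convexity, the gradient estimate can fail only if the limit touches one of the lightlike hyperplanes $x_{n+1}=x\cdot\theta+q(\theta)$. A barrier built from $\log(1+e^t)$ excludes this. The ODE, the three global functions, and the regularization are not needed.

This argument, in Sections \ref{se} and \ref{cs}, uses two analytic inputs: a local curvature estimate, and existence for smooth data on the whole sphere. Results of both kinds are in \cite{WX}, and existence for $k=n$ is in \cite{Li}. We prove both here, by shorter methods. The curvature estimate uses the mean curvature, so there are no multiple eigenvalues and no case distinctions. The existence proof is a continuity method on all of hyperbolic space, so there are no boundary estimates for second derivatives.

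\subsubsection{Sources of the ideas}
The passage to the Legendre transform and the support function follows \cite{Li, GJS, WX}. Encoding the data in a semicontinuous function, and using a barrier to keep a limit away from lightlike planes, are ideas we take from \cite{BSS}. Touching $q$ by affine functions goes back to \cite{Tre}, and our barrier is an explicit substitute for the semitroughs of \cite{CT, GJS, BS}. Lemma \ref{alg} is a version for the trace of the concavity inequalities in \cite{GRW, Chu, Zh}. The use of the concavity of $\s_k/\s_{k-1}$ in curvature estimates is familiar from \cite{HS, Zh}. Jacobi inequalities for a shifted trace are known for $\s_2$, see \cite{SY, Lia}. The continuity method in uniform H\"older spaces on a complete manifold is that of Cheng-Yau \cite{CY}. Strict convexity comes from a constant rank theorem, as in \cite{CT, WX}.

\subsection{Outline}
Section \ref{pre} fixes notation and states the standard results that we quote. The barrier is constructed in Section \ref{se}. In Section \ref{le} we prove the curvature estimate and deduce a compactness property of entire solutions. Section \ref{dp} solves the problem for smooth data on $\dS^{n-1}$, and Section \ref{cs} proves Theorem \ref{thm2}.

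\bigskip
\section{Preliminaries}\label{pre}
From now on $1<k\leq n$ is fixed. An \emph{entire solution} is a function $u\in C^\infty(\R^n)$ with $|Du|<1$ and $D^2u>0$ that satisfies \eqref{eq}. The principal curvatures are the eigenvalues of $\gamma D^2u\,\gamma$, where
\be\label{gamma}
\gamma=\gamma(Du)=(1-|Du|^2)^{-1/4}(I-Du\otimes Du)^{-1/2}.
\ee
Every timelike line meets an entire spacelike graph exactly once. Hence the isometries of $\R^{n,1}$ that preserve the time orientation map such graphs to such graphs and preserve their order. In particular, they map entire solutions to entire solutions.

\subsection{Legendre transform}
Let $B_1\subset\R^n$ be the open unit ball. For a convex $1$-Lipschitz function $u$ on $\R^n$, put $u^*(\xi)=\sup_x(x\cdot\xi-u(x))$. This is $+\infty$ outside $\bar B_1$, and $u^{**}=u$. The transform reverses inequalities and preserves uniform distances. A vector $\xi$ is a subgradient of $u$ at $x$ exactly when $u(x)+u^*(\xi)=x\cdot\xi$. We need two further facts.

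First, for $\theta\in\dS^{n-1}$,
\be\label{ray}
u(r\theta)-r\ \text{ decreases to }\ -u^*(\theta)\quad\text{as }r\to\infty.
\ee
Indeed, the left side is nonincreasing and at least $-u^*(\theta)$. For every $x$ it is at most $u(x)+|r\theta-x|-r$, which tends to $u(x)-x\cdot\theta$.

Second, if $\xi$ is an interior point of $\{u^*<\infty\}$, then $u^*$ is bounded near $\xi$, so
\be\label{proper}
u(x)-\xi\cdot x\geq\e|x|-C\quad\text{for some $\e, C>0$.}
\ee
In particular, $\xi$ is a subgradient of $u$ at some point. For an entire solution, $Du(\R^n)$ is open, and therefore
\be\label{image}
Du(\R^n)=\operatorname{Int}\{u^*<\infty\}.
\ee

\subsection{The support function}
Let $w=\sqrt{1-|\xi|^2}$ and $E=(0,\dots,0,1)$. We identify $\xi\in B_1$ with the point $p=(\xi,1)/w$ of the hyperboloid $\dH^n\subset\R^{n,1}$. In these coordinates the hyperbolic metric $g$ and its connection are given by
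\be\label{klein}
g^{ij}=w^2(\delta_{ij}-\xi_i\xi_j),\qquad \nabla^2\xi_i=w^{-1}(dw\otimes d\xi_i+d\xi_i\otimes dw).
\ee
For a function $v$ on $\dH^n$ let $\Lambda[v]=\nabla^2v-vg$. The functions $1/w$ and $\xi_i/w$ are linear in $p$, so they are annihilated by $\Lambda$, and
\[\Lambda[U/w]=w^{-1}U_{ij}\,d\xi_i\otimes d\xi_j\quad\text{for }U\in C^2(B_1).\]
If $u$ is spacelike and $D^2u>0$, its support function is $v(p)=\sup_{X\in\M_u}\langle X,p\rangle=u^*/w$. Since $D^2u^*=(D^2u)^{-1}$, the eigenvalues of $\Lambda[v]$ with respect to $g$ are the numbers $1/\ka_i$. Thus \eqref{eq} is equivalent to
\[G(\Lambda[u^*/w])=1\ \text{ on }Du(\R^n),\qquad\text{where }\ G(\Lambda)=\binom nk\Big/\s_k(\Lambda^{-1}).\]
The operator $G$ is smooth and elliptic on positive definite tensors.

\subsection{Quoted results}\label{quoted}
Besides the Newton-Maclaurin inequalities, the maximum principle, and linear Schauder theory, we use the following.

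(A) On the positive cone, $\s_m^{1/m}$ and $\s_{m+1}/\s_m$ are concave \cite{ML}. Being nonnegative, they are therefore nondecreasing in each variable.

(B) Smooth convex solutions of \eqref{eq} in a Euclidean ball, with $|Du|\leq1-\delta$ and $|D^2u|\leq C$, satisfy uniform interior bounds on all higher derivatives. This is the Evans-Krylov theorem \cite[Theorem 17.14]{GT} followed by Schauder estimates. It applies because the curvatures stay in a compact subset of the G{\aa}rding cone $\{\s_1,\dots,\s_k>0\}$, on which $\s_k^{1/k}$ is elliptic and concave \cite{CNS}.

(C) The constant rank theorem of Bian-Guan \cite[Theorem 1.1]{BG}. Let $P(r,\xi)$ be a smooth function of a symmetric matrix $r$ and a vector $\xi$, such that $A\mapsto P(A^{-1},\xi)$ is convex on positive definite matrices for each $\xi$. Let $u$ be a smooth convex solution of $P(D^2u,Du)=0$ in a domain, with $(\p P/\p r_{ij})>0$ along $u$. Then $D^2u$ has constant rank.

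\bigskip
\section{An explicit semitrough}\label{se}
For a ball $\B\subset\dS^{n-1}$, let $V_\B(x)=\max_{\theta\in\B}x\cdot\theta$.

\begin{lemm}\label{barrier}
For each ball $\B$ there is a function $\z_\B>V_\B$ on $\R^n$ such that every entire solution $u\geq V_\B$ satisfies $u\geq\z_\B$.
\end{lemm}
\begin{proof}
The region $x_{n+1}\geq V_\B(x)$ is the set of $X$ with $\langle X,(\theta,1)\rangle\leq0$ for all $\theta\in\B$. Lorentz transformations act on the lightlike directions as the M\"obius group of $\dS^{n-1}$, which is transitive on balls. So it suffices to find a smooth spacelike $\z_\B$ when $\B=\{\theta_1\geq0\}$. In this case $V_\B(x)=\sqrt{(x_1^+)^2+|\bx|^2}$, where $\bx=(x_2,\dots,x_n)$ and $t^+=\max\{t,0\}$. Set
\[\z(x)=\sqrt{f(x_1)^2+|\bx|^2},\qquad f(t)=\log(1+e^t).\]
We have $0<\z-V_\B\leq f(x_1)-x_1^+=\log(1+e^{-|x_1|})$. Also $\z-V_\B\to0$ when $|\bx|\to\infty$ and $x_1$ stays bounded. Hence $\z-V_\B\to0$ as $|x|\to\infty$.

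Since $0<f'<1$, the graph of $\z$ is spacelike. It is parametrized by $(t,f(t)y)$, $y\in\dH^{n-1}$, with unit normal $(f',y)/\sqrt{1-f'^2}$, so
\[\ka_1=\frac{f''}{(1-f'^2)^{3/2}},\qquad \ka_2=\cdots=\ka_n=\frac{1}{f\sqrt{1-f'^2}}.\]
In terms of $s=f'\in(0,1)$ we have $f''=s(1-s)$ and $f=-\log(1-s)$. Thus all $\ka_i$ are positive, and
\[\s_n(\ka[\M_\z])=\frac{s(1-s)}{|\log(1-s)|^{n-1}(1-s^2)^{(n+2)/2}}.\]
This is asymptotic to $s^{2-n}$ as $s\to0$ and tends to $\infty$ as $s\to1$, so it has a positive lower bound. For small $\e>0$, the function $\z_\B(x)=\e\z(x/\e)$ therefore has $\s_n>1$, and hence $\s_k>\binom nk$ by Maclaurin's inequality. It still satisfies $\z_\B>V_\B$ and $\z_\B-V_\B\to0$ at infinity.

Let $u\geq V_\B$ be an entire solution. If $u-\z_\B$ were negative somewhere, it would attain its minimum. At that point $Du=D\z_\B$ and $D^2u\geq D^2\z_\B>0$. This gives $\s_k(\ka[\M_u])>\binom nk$, a contradiction.
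\end{proof}

\bigskip
\section{Local estimates and compactness}\label{le}
We write $H=\s_1(\ka)$ and $\s_k^{ii}=\s_{k-1}(\ka|i)$. As usual, $(\ka|i)$ and $(\ka|ij)$ mean that the indicated entries are deleted.

\begin{lemm}\label{alg}
Suppose that $\ka_1,\dots,\ka_n>0$, $\s_k(\ka)=\binom nk$, and $y\in\R^n$ satisfies $\sum_i\s_k^{ii}y_i=0$. Then for each index $l$,
\be\label{alg0}
-\sum_{i\neq j}\s_{k-2}(\ka|ij)y_iy_j+2\sum_{i:\,i\neq l}\s_{k-2}(\ka|il)y_i^2
\geq\frac{k}{k-1}\,\s_k^{ll}\,\frac{(\sum_iy_i)^2}{H+n^2}.
\ee
\end{lemm}
\begin{proof}
Consider the following functions on the positive cone:
\[a=\s_{k-1}(\ka|l),\qquad\rho=\s_k(\ka|l)/a,\qquad m=\ka_l+\rho.\]
Then $\s_k=am$. At the given point $\rho\leq n$. This is clear if $k=n$, where $\rho=0$. If $k<n$, Maclaurin's inequality and $\s_k(\ka|l)\leq\binom nk$ give $\rho\leq\frac{n-k}{k}\big(\frac{n}{n-k}\big)^{1/k}\leq n$.

Let primes denote derivatives in the direction $y$. By hypothesis $a'/a=-m'/m$. By (A), $m''\leq0$ and $aa''\leq\frac{k-2}{k-1}a'^2$. Hence the first term of \eqref{alg0} is
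\[-(am)''\geq-a''m-2a'm'\geq\frac{k}{k-1}\,a\,\frac{m'^2}{m}.\]
For $i\neq l$ put $c_i=\s_{k-2}(\ka|il)/a>0$. Since $2\geq\frac{k}{k-1}$, the left side of \eqref{alg0} is at least $\frac{k}{k-1}aT$, where
\[T=\frac{m'^2}{m}+\sum_{i\neq l}c_iy_i^2.\]

Let $d_i=1-\p\rho/\p\ka_i$, so that $d_i\leq1$ by (A). From $\s_{k-1}(\ka|il)=a(1-\ka_ic_i)$ we get $d_i=c_i(\ka_i+\rho)>0$. Therefore $d_i^2/c_i\leq\ka_i+\rho$. Now $\sum_iy_i=m'+\sum_{i\neq l}d_iy_i$, and the Cauchy-Schwarz inequality gives
\[\Big(\sum_iy_i\Big)^2\leq T\Big(m+\sum_{i\neq l}\frac{d_i^2}{c_i}\Big)\leq T(H+n\rho)\leq T(H+n^2).\]
Since $a=\s_k^{ll}$, this proves \eqref{alg0}.
\end{proof}

\begin{lemm}\label{pog}
Let $u$ be an entire solution and let $\ell$ be affine with $|D\ell|\leq1$. Suppose that $\eta=\ell-u$ is positive in a bounded open set $\Omega$ and vanishes on $\p\Omega$. Suppose also that $\eta\leq C_0$ and $W:=(1-|Du|^2)^{-1/2}\leq C_0$ in $\Omega$. Then $\eta^\beta H\leq C$ in $\Omega$, where $\beta$ and $C$ depend only on $n$ and $C_0$.
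\end{lemm}
\begin{proof}
We compute on $\M_u$, in an orthonormal frame $\{\tau_i\}$ in which the second fundamental form $h_{ij}$ is diagonal at the point considered. Subscripts denote covariant derivatives. Let $X$ be the position vector and $\nu=W(Du,1)$ the unit normal. Then $X_{ij}=h_{ij}\nu$ and $\nu_i=h_{ij}\tau_j$. The Codazzi and Gauss equations show that $h_{ijl}$ is symmetric and that
\be\label{comm}
h_{llii}=h_{iill}+\ka_l\ka_i^2-\ka_l^2\ka_i.
\ee
Let $L=\s_k^{ij}\nabla_i\nabla_j$ be the linearized operator and $S=\sum_i\s_k^{ii}\ka_i^2$. By the Newton-Maclaurin inequality,
\be\label{S}
S=H\s_k-(k+1)\s_{k+1}\geq\frac kn\s_kH.
\ee

\textbf{Step 1.} We show that $b=\log(H+n^2)$ satisfies
\be\label{jac}
Lb\geq\frac{1}{k-1}\sum_i\s_k^{ii}b_i^2-nS.
\ee
Differentiating \eqref{eq} once and twice in the direction $\tau_l$ gives
\[\sum_i\s_k^{ii}h_{iil}=0,\qquad
\sum_i\s_k^{ii}h_{iill}=\sum_{i\neq j}\s_{k-2}(\ka|ij)\big(h_{ijl}^2-h_{iil}h_{jjl}\big).\]
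Sum the second identity over $l$, and keep only those squares $h_{ijl}^2$ with $l\in\{i,j\}$. By the symmetry of $h_{ijl}$, what remains is the sum over $l$ of the left side of \eqref{alg0} with $y_i=h_{iil}$. Lemma \ref{alg} and \eqref{comm} now yield
\[LH\geq\frac{k}{k-1}\sum_l\frac{\s_k^{ll}H_l^2}{H+n^2}+HS-k\s_k\sum_l\ka_l^2.\]
By \eqref{S}, $k\s_k\sum_l\ka_l^2\leq k\s_kH^2\leq nHS$, and \eqref{jac} follows.

\textbf{Step 2.} Since $W=-\langle\nu,E\rangle$ and $\eta=\langle X,(D\ell,1)\rangle+\text{const}$, we have
\[LW=WS\geq S,\qquad |W_i|\leq C_0\ka_i,\qquad L\eta=k\s_kW(Du\cdot D\ell-1)\geq-C.\]
Let $N=n+2$ and $\beta=2N^2C_0^2$, and note that $\beta\geq2(k-1)$ because $C_0\geq 1$. The function
\[Q=b+\beta\log\eta+NW\]
attains its maximum over $\Omega$ at an interior point. There $\beta\eta_i/\eta=-b_i-NW_i$, so
\[\beta\sum_i\s_k^{ii}\frac{\eta_i^2}{\eta^2}\leq\frac2\beta\sum_i\s_k^{ii}\big(b_i^2+N^2W_i^2\big)
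\leq\frac{1}{k-1}\sum_i\s_k^{ii}b_i^2+S.\]
Combining this with \eqref{jac}, we find at the same point
\[0\geq LQ\geq(N-n-1)S-\frac C\eta=S-\frac C\eta.\]
By \eqref{S}, $\eta H\leq C$ there. This bounds $\max Q$ from above and proves the lemma.
\end{proof}

\begin{prop}\label{cpt}
Let $u_j$ be entire solutions that converge locally uniformly to $u$. Assume that $u$ has no subgradient of length one and that $\{u^*<\infty\}$ has an interior point. Then $u$ is an entire solution, and $u_j\to u$ in $C^\infty_{\rm loc}(\R^n)$.
\end{prop}
\begin{proof}
If $x_j\to x$, every limit point of $Du_j(x_j)$ is a subgradient of $u$ at $x$. Hence on each compact set the $|Du_j|$ are uniformly bounded away from $1$.

Let $\xi_0$ be an interior point of $\{u^*<\infty\}$, and let $K\subset\R^n$ be compact. Choose $\ell(x)=\xi_0\cdot x+c$ with $\ell-u>1$ on $K$. By \eqref{proper} there is $R$ such that $K\subset\{|x|<R\}$ and $u>\ell$ on $\{|x|=R\}$. For large $j$, Lemma \ref{pog} applies to $u_j$ on $\{|x|<R,\ u_j<\ell\}$, with $C_0$ independent of $j$. So $D^2u_j$ is uniformly bounded on $K$. By (B) the convergence is smooth, and $u$ is a smooth, convex, spacelike solution of \eqref{eq}.

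It remains to show that $D^2u>0$. On any Euclidean ball we apply (C) with
\[P(r,\xi)=\s_k\big(\gamma(\xi)r\gamma(\xi)\big)-\binom nk.\]
Here $\gamma$ is given by \eqref{gamma} on the range of $Du$, and is extended to a smooth positive definite matrix function on $\R^n$. The function $\s_k(1/\lambda_1,\dots,1/\lambda_n)$ is symmetric and convex for $\lambda_i>0$, since it is a sum of log-convex functions. Hence $\s_k(A^{-1})$ is convex in $A>0$ (see \cite{CNS}), and so is $P(A^{-1},\xi)$. Thus $D^2u$ has constant rank on $\R^n$. By \eqref{proper}, $Du(\R^n)$ contains a nonempty open set, so the rank is $n$ by Sard's theorem.
\end{proof}

\bigskip
\section{The Dirichlet problem on the unit ball}\label{dp}
Given $\varphi\in C^\infty(\dS^{n-1})$, we look for $U\in C^\infty(B_1)\cap C^0(\bar B_1)$ with $D^2U>0$ and
\be\label{dir}
\left\{
\begin{aligned}
G(\Lambda[U/w])&=1\quad\text{in $B_1$,}\\
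U&=\varphi\quad\text{on $\dS^{n-1}$.}
\end{aligned}
\right.
\ee
For an affine function $\ell$, the solution with boundary values $\ell$ is $\ell-w$, which corresponds to a hyperboloid. The difference of two solutions satisfies a linear elliptic equation $a^{ij}D_{ij}(U_1-U_2)=0$ in $B_1$, so
\be\label{cp}
\max_{\bar B_1}(U_1-U_2)=\max_{\dS^{n-1}}(U_1-U_2).
\ee
We fix an extension $\Phi\in C^\infty(\bar B_1)$ of $\varphi$.

\begin{lemm}\label{inf}
Let $U$ solve \eqref{dir}, and let $u(x)=\max_{\xi\in\bar B_1}(x\cdot\xi-U(\xi))$. Then:

(1) $u$ is an entire solution, and $u^*=U$ on $\bar B_1$.

(2) The tensor $\Lambda[U/w]-g$ and its covariant derivative tend to $0$ at the infinity of $\dH^n$.
\end{lemm}
\begin{proof}
For $\zeta\in\bar B_1$ let $\ell_\zeta$ be the first order Taylor polynomial of $\Phi$ at $\zeta$, and let $M=\sup\|D^2\Phi\|$. For $\theta\in\dS^{n-1}$,
\[|\varphi(\theta)-\ell_\zeta(\theta)|\leq\tfrac M2|\theta-\zeta|^2\leq M(1-\theta\cdot\zeta).\]
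The last expression is affine in $\theta$. Comparing $U$ with two hyperboloids by \eqref{cp}, we obtain
\be\label{sand}
|U(\xi)-\ell_\zeta(\xi)+w(\xi)|\leq M(1-\xi\cdot\zeta)\quad\text{for all }\xi,\zeta\in\bar B_1.
\ee

(1) Take $\zeta=\theta\in\dS^{n-1}$ and $\xi=s\theta$ with $0<s<1$. With $C=M+\sup|D\Phi|$, this gives
\be\label{slope}
U(s\theta)\leq U(\theta)+C(1-s)-\sqrt{1-s^2}.
\ee
Letting $s\to1$, we see that $x\cdot\xi-U(\xi)$ never attains its maximum on $\dS^{n-1}$. Hence $DU$ maps $B_1$ diffeomorphically onto $\R^n$, with inverse $Du$, and (1) follows.

(2) Let $v=U/w$. For $\zeta\in B_1$, let $p_\zeta\in\dH^n$ be the corresponding point, and write $\ell_\zeta(\xi)=\langle X_\zeta,(\xi,1)\rangle$. Divided by $w(\xi)$, inequality \eqref{sand} becomes
\[|v(p)-\langle X_\zeta,p\rangle+1|\leq Mw(\zeta)\,|\langle p,p_\zeta\rangle|\quad\text{for all }p\in\dH^n.\]
Translate $\M_u$ by $-X_\zeta$, and then apply a Lorentz transformation $T_\zeta$ that sends $p_\zeta$ to $E$. We obtain an entire solution $u_\zeta$ whose support function satisfies $v_\zeta(T_\zeta p)=v(p)-\langle X_\zeta,p\rangle$. Since $|\langle p,E\rangle|=1/w$, the last inequality says that $|u_\zeta^*+w|\leq Mw(\zeta)$ in $B_1$. Therefore
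\[\big|u_\zeta(x)-\sqrt{1+|x|^2}\big|\leq Mw(\zeta)\quad\text{on }\R^n.\]
By Proposition \ref{cpt}, $u_\zeta\to\sqrt{1+|x|^2}$ in $C^\infty_{\rm loc}$ as $|\zeta|\to1$. Thus $v_\zeta\to-1$ smoothly near $E$. Since $T_\zeta$ is an isometry of $\dH^n$ and $\Lambda[v]=T_\zeta^*\Lambda[v_\zeta]$, this proves (2).
\end{proof}

\begin{prop}\label{smooth}
Problem \eqref{dir} has a solution for every $\varphi\in C^\infty(\dS^{n-1})$.
\end{prop}
\begin{proof}
Let $I$ be the set of $t\in[0,1]$ for which \eqref{dir} has a solution $U_t$ with boundary values $t\varphi$. It contains $0$, with $U_0=-w$.

\textbf{Step 1.} $I$ is closed. Let $t_j\in I$ tend to $t$. By \eqref{cp}, the $U_{t_j}$ converge uniformly on $\bar B_1$ to a continuous convex function $U$ with boundary values $t\varphi$. The entire solutions given by Lemma \ref{inf} then converge uniformly to a function $u$ with $u^*=U$ on $\bar B_1$. Inequality \eqref{slope} holds for all $U_{t_j}$ with the same $C$, so it holds for $U$. Hence $u$ has no subgradient of length one. By Proposition \ref{cpt}, $u$ is an entire solution, and $Du(\R^n)=B_1$ by \eqref{image}. So $U$ is smooth in $B_1$ and $t\in I$.

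\textbf{Step 2.} $I$ is open. Fix $\alpha\in(0,1)$. We use the Banach spaces $C^{\alpha}$ and $C^{2,\alpha}$ on $\dH^n$, whose norms are the suprema of the H\"older norms over all geodesic balls of radius one.

Let $t\in I$ and $\Lambda_t=\Lambda[U_t/w]$. By Lemma \ref{inf}, $\Lambda_t$ belongs to $C^\alpha$ and is uniformly positive definite. The tensor
\[\chi=\Lambda[\Phi/w]=w^{-1}\Phi_{ij}\,d\xi_i\otimes d\xi_j\]
also belongs to $C^\alpha$. Indeed, by \eqref{klein} we have $|d\xi_i|_g\leq w$, $|dw|_g\leq w$ and $|\nabla^2\xi_i|_g\leq 2w$, so $\chi$ and $\nabla\chi$ are bounded. Therefore
\[(s,\psi)\mapsto G\big(\Lambda_t+s\chi+\Lambda[\psi]\big)\]
is a $C^1$ map from a neighborhood of the origin in $\R\times C^{2,\alpha}$ to $C^\alpha$. Its derivative in $\psi$ at the origin is
\[\mathcal L\psi=G^{ij}\nabla_i\nabla_j\psi-c\psi,\qquad c=G^{ij}g_{ij}.\]
This operator is uniformly elliptic with $C^\alpha$ coefficients, and $\inf c>0$.

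We check that $\mathcal L:C^{2,\alpha}\to C^\alpha$ is an isomorphism. Given $\phi\in C^\alpha$, solve $\mathcal L\psi=\phi$ with zero boundary values on geodesic balls exhausting $\dH^n$. The maximum principle gives $|\psi|\leq\sup|\phi|/\inf c$. By the interior Schauder estimates, a subsequence converges to a solution in $C^{2,\alpha}$. For injectivity, note that $\mathcal L(1/w)=0$ and that $1/w\to\infty$ at infinity. So a bounded solution of $\mathcal L\psi=0$ satisfies $|\psi|\leq\e/w$ for every $\e>0$, and it vanishes.

For small $|s|$, the implicit function theorem now gives $\psi_s\in C^{2,\alpha}$ such that $\Lambda_t+s\chi+\Lambda[\psi_s]$ is positive definite and $G$ equals $1$ on it. The function $U_t+s\Phi+w\psi_s$ is smooth in $B_1$ by elliptic regularity. Since $\psi_s$ is bounded, this function is continuous on $\bar B_1$ with boundary values $(t+s)\varphi$. Thus $I$ is open in $[0,1]$, and $1\in I$.
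\end{proof}

\bigskip
\section{Construction of the convergent sequence}\label{cs}
\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\varphi=-q$ on $\F$ and $\varphi=+\infty$ on $\dS^{n-1}\setminus\F$. This function is lower semicontinuous, so it is the pointwise limit of an increasing sequence $\varphi_j\in C^\infty(\dS^{n-1})$. By Proposition \ref{smooth} and Lemma \ref{inf}, there are entire solutions $u_j$ such that $u_j^*$ solves \eqref{dir} with boundary values $\varphi_j$. By \eqref{cp} the $u_j^*$ increase, so the $u_j$ decrease. Moreover,
\be\label{low}
u_j(x)\geq x\cdot\theta-\varphi_j(\theta)\geq x\cdot\theta+q(\theta)\quad\text{for all }\theta\in\F,\ x\in\R^n.
\ee
Hence the $u_j$ converge locally uniformly to a convex $1$-Lipschitz function $u$.

\textbf{Step 1.} The behavior at infinity. Since $u\leq u_j$, we have $u^*\geq u_j^*=\varphi_j$ on $\dS^{n-1}$. By \eqref{low}, $u^*\leq-q$ on $\F$. Therefore
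\be\label{bdy}
u^*=\varphi\quad\text{on }\dS^{n-1}.
\ee
Now \eqref{asy} follows from \eqref{ray}, and the convergence is uniform on $\F$ by Dini's theorem.

\textbf{Step 2.} We show that $\{u^*<\infty\}=\conv(\F)$. The left side is convex, contains $\F$, and lies in $\bar B_1$. Let $\xi\in\bar B_1\setminus\conv(\F)$, and choose an affine function $\ell$ with $\ell<0$ on $\F$ and $\ell(\xi)>0$. Put $C=\max_\F|q|$. For each $N>0$ we have $N\ell-C<\varphi$ on $\dS^{n-1}$. By compactness, $N\ell-C<\varphi_j$ on $\dS^{n-1}$ for large $j$. Then \eqref{cp} gives
\[u^*(\xi)\geq u_j^*(\xi)\geq N\ell(\xi)-C-w(\xi).\]
Letting $N\to\infty$, we get $u^*(\xi)=\infty$.

\textbf{Step 3.} We show that $u$ has no subgradient of length one. Suppose that $\theta_0\in\dS^{n-1}$ is a subgradient at $x_0$. Then $u(x_0)+u^*(\theta_0)=x_0\cdot\theta_0$. By \eqref{bdy}, this means that $\theta_0\in\F$ and
\be\label{touch}
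u(x_0)=x_0\cdot\theta_0+q(\theta_0).
\ee
Take $\B$ and $\ell(\theta)=y\cdot\theta+c$ as in \eqref{hyp}. By \eqref{low}, $u_j(x)\geq V_\B(x+y)+c$ for all $x$. Apply Lemma \ref{barrier} to the entire solutions $u_j(\,\cdot-y)-c$ and let $j\to\infty$. This gives
\[u(x_0)\geq\z_\B(x_0+y)+c>V_\B(x_0+y)+c\geq(x_0+y)\cdot\theta_0+c=x_0\cdot\theta_0+q(\theta_0),\]
which contradicts \eqref{touch}.

Since $\F$ contains a ball, $\conv(\F)$ has interior points. By Steps 2 and 3, Proposition \ref{cpt} applies, so $u$ is an entire solution. It satisfies \eqref{asy} by Step 1, and $Du(\R^n)$ is the interior of $\conv(\F)$ by Step 2 and \eqref{image}. This proves Theorem \ref{thm2}, and with it Theorem \ref{thm1}.
\end{proof}

\end{document}
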